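# Sharp boundary expansions of all orders for fractional powers of parabolic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=\partial_t-\operatorname{div}(A(t,x)\nabla)$ carry a Dirichlet or Neumann condition, and let $H^su=f\in C^\beta$, where $0<s<1$ and $\beta>0$ is any non-integer. In the Dirichlet case with $s\ne\frac12$ we prove that $u=\rho^{2s}U+V$, where $\rho$ is a defining function of the domain, $U\in C^\beta$, and $V$ has Hölder–Zygmund regularity $\beta+2s$. We compute the boundary values of $U$. We prove the corresponding results for $s=\frac12$ and for the Neumann problem, and we determine exactly when the singular term is absent. The regularity required of $A$ is optimal. Below order two we also treat coefficients that are only measurable in time.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^n$ be a Lipschitz domain and $0<s<1$. Let $A(t,x)$ be a real measurable matrix, not necessarily symmetric, with $A\xi\cdot\xi\ge\lambda|\xi|^2$ and $|A|\le\lambda^{-1}$. Let $X=H^1_0(\Omega)$ in the Dirichlet case and $X=H^1(\Omega)$ in the Neumann (conormal) case. Define
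$$H=\partial_t-\operatorname{div}(A\nabla),\qquad D(H)=\{w\in L^2(\mathbb R;X)\cap H^1(\mathbb R;X'):Hw\in L^2\}.$$
By Lions' theorem, $H$ is maximal accretive in $L^2(\mathbb R\times\Omega)$. It is injective, since $Hw=0$ forces $\nabla w=0$ and then $\partial_tw=0$. The sectorial functional calculus defines $H^s$.

Fix an open interval $I$ and an open set $O\subset\mathbb R^n$, and put
$$\mathcal W=I\times(\overline\Omega\cap O),\qquad \Sigma=I\times(\partial\Omega\cap O).$$
For $u\in L^2(\mathbb R\times\Omega)$ and $\varepsilon>0$ let $v_\varepsilon=H^s(1+\varepsilon^2H)^{-1}u$. We say that **$H^su=f$ in $\mathcal W$** if every $v_\varepsilon$ lies in $L^2(\mathbb R;X)$ and is a weak solution, with the boundary condition on $\Sigma$, of
$$v_\varepsilon+\varepsilon^2Hv_\varepsilon=f\quad\text{in }\mathcal W. \tag{1.1}$$
This holds if $u\in D(H^s)$ and $H^su=f$ a.e. in $\mathcal W$. By Parseval's identity it also holds for the weak solutions of [BS].

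We write $Z=(t,x)$ and $Q_r(Z_0)=\{|t-t_0|<r^2,\ |x-x_0|<r\}$. In orders of derivatives and degrees of polynomials, $t$ counts twice. For non-integer $\mu>0$, $C^\mu$ denotes the parabolic Hölder space $C^{\mu/2,\mu}_{t,x}$.

A bounded function belongs to $\Lambda^\gamma$ if, on every $Q_r$ with $r\le1$, it is within $Cr^\gamma$ of a polynomial of degree at most $\gamma$. The class $\Lambda^\gamma_{\log}$ is defined with $Cr^\gamma\log(2/r)$ instead. We use the following standard facts:

- $\Lambda^\gamma=C^\gamma$ for non-integer $\gamma$ (Campanato). For integer $\gamma$ it is the Zygmund class.
- $\Lambda^\gamma_{\log}\subset C^\mu$ for $\mu<\gamma$.
- Both classes are preserved by $C^\mu$ changes of the space variables, for non-integer $\mu\ge\max(\gamma,1)$. If $\gamma<1$, bi-Lipschitz changes suffice.

Membership in a space on $\mathcal W$ means membership on compact subsets of $\mathcal W$. Such subsets reach up to $\Sigma$.

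### 1.2 Previous results

Biswas and Stinga [BS] treat symmetric, time-independent $A$, extending the elliptic theory of Caffarelli and Stinga [CS]. They take $f\in L^p$, or $f\in C^\beta$ with $\beta<1$ and $\beta+2s\in(0,2)\setminus\{1\}$. For Hölder data they obtain $u\in C^{\beta+2s}$ in the interior, for the Neumann problem, and for the Dirichlet problem with $f|_\Sigma=0$.

For general Dirichlet data, [BS, Theorem 1.3] states that $u\sim w(d)+v$, with $d=\operatorname{dist}(x,\partial\Omega)$ and $v\in C^{\beta+2s}$. It assumes $A\in C^\kappa$ and $\partial\Omega\in C^{\kappa+1}$, and covers three cases:

| Range | $\kappa$ | $w(d)$ |
|---|---|---|
| $\beta+2s<1$ | $\beta$ | $d^{2s}$ |
| $s=\frac12$ | $>\beta$ | $d\log(1/d)$ |
| $s>\frac12$, $\beta+2s<2$ | $\beta+2s-1$ | $d$ |

Its precise form is a comparison with a half-space solution at each boundary point separately [BS, Theorem 7.1]. In the elliptic case, [CS] state the first line for continuous $A$ and $C^1$ domains, and the second with $\kappa=\beta$.

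For elliptic operators with $C^\infty$ coefficients on $C^\infty$ domains, Grubb [G1] deduces from Seeley's work that a full gain of $2s$ Sobolev derivatives is equivalent to compatibility conditions on $f$. Her Hölder estimates lose an arbitrarily small amount of regularity. She points out that a higher-order theory under limited smoothness is missing [G1, §5].

For time-dependent coefficients, Litsgård and Nyström [LN] prove interior Hölder continuity, with a small exponent, when $H^su=0$. Arya and Kumar [AK] prove borderline interior gradient continuity. Higher regularity is known for $(\partial_t-\Delta)^s$ without boundary [ST, GSX]. It is also known for degenerate equations of extension type near the degenerate hyperplane [AFV, DJ], which corresponds to interior points of $\Omega$. Boundary regularity of all orders is known for the *restricted* fractional Laplacian [G2, AR], a different operator whose solutions behave like $d^s$.

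### 1.3 New results

Put
$$\omega(r)=\frac{r^{2s}}{\cos\pi s}\quad(s\ne\tfrac12),\qquad \omega(r)=\frac2\pi\, r\log\frac1r\quad(s=\tfrac12).$$
Let $\rho$ be a defining function: $\Omega\cap O=\{\rho>0\}$ and $\nabla\rho\ne0$ where $\rho=0$. With $H$ acting as a differential expression, define
$$T_jf=\begin{cases}(-H)^{j/2}f\,\big|_\Sigma&\text{Dirichlet case, $j$ even},\\ A\nabla\big((-H)^{(j-1)/2}f\big)\cdot\nabla\rho\,\big|_\Sigma&\text{Neumann case, $j$ odd},\\ 0&\text{otherwise}.\end{cases}$$

**Theorem 1.** *Let $\beta,\kappa>0$ be non-integers, $\gamma=\beta+2s$, and $\kappa\ge\gamma-1$. Assume $A\in C^\kappa(\mathcal W)$, $\rho\in C^{\kappa+1}(O)$, $f\in C^\beta(\mathcal W)$, and $H^su=f$ in $\mathcal W$.*

*(a) $u\in\Lambda^\gamma(\mathcal W)$ if and only if $T_jf=0$ for all integers $0\le j<\beta$. In particular $u\in\Lambda^\gamma$ in the interior.*

*(b) Let $0\le q<\beta$ be an integer such that $T_jf=0$ for $0\le j<q$. If $q=0$, so that no condition is imposed on $f$, assume also $\kappa\ge\beta$. Then*
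$$u=\rho^q\,\omega(\rho)\,U+V,\qquad U\in C^{\beta-q}(\mathcal W), \tag{1.2}$$
*where $V\in\Lambda^\gamma(\mathcal W)$ if $s\ne\frac12$, and $V\in\Lambda^\gamma_{\log}(\mathcal W)$ if $s=\frac12$. Moreover,*
$$U\big|_\Sigma=\frac{T_qf}{\Gamma(1+2s+q)\,(A\nabla\rho\cdot\nabla\rho)^{s+\lceil q/2\rceil}}. \tag{1.3}$$

*On each compact $K\subset\mathcal W$, the asserted norms are at most $C(\|u\|_{L^2}+\|f\|_{C^\beta(K')})$, where $C$ and the compact set $K'\subset\mathcal W$ do not depend on $u$ or $f$.*

Section 5 shows that neither $\kappa\ge\gamma-1$ nor $\kappa\ge\beta$ can be lowered. It also shows that $\Lambda^\gamma_{\log}$ cannot be replaced by $\Lambda^\gamma$ when $s=\frac12$, even for the heat operator on a half-line.

In the next theorem, $\mathrm{VMO}_x$ is Krylov's class: vanishing mean oscillation in $x$, with no regularity in $t$ (see [DK]).

**Theorem 2.** *Let $0<\gamma<2$ and $H^su=f$ in $\mathcal W$. Assume one of the following on $f$:*

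- *(D1) $\gamma=\beta+2s$ with $0<\beta<1$, $f\in C^\beta(\mathcal W)$, and $f|_\Sigma=0$ in the Dirichlet case.*
- *(D2) $\gamma\le2s$, and $\|f\|_{L^p(Q_r\cap\mathcal W)}\le Cr^{\gamma-2s+(n+2)/p}$ for all cylinders with $r\le1$, where $2\le p\le\infty$ and $\gamma<2-(n+2)/p$. This includes $f\in L^p$ with $\gamma=2s-(n+2)/p$.*

*Assume also one of the following:*

- *(i) $\gamma<1$, $\partial\Omega\cap O\in C^1$, and $A\in\mathrm{VMO}_x$.*
- *(ii) $1\le\gamma\le1+\kappa$ with $0<\kappa<1$, $\partial\Omega\cap O\in C^{1+\kappa}$, and $A\in L^\infty_tC^\kappa_x$. In the Neumann case with $\Sigma\neq\emptyset$, require $A\in C^\kappa$.*

*Then $u\in\Lambda^\gamma(\mathcal W)$, with the corresponding estimate.*

**Theorem 3.** *Let $s<\frac12$ and $H^su=f$ in $\mathcal W$, with the Dirichlet condition. Suppose that $A$ and $f$ are continuous on $\mathcal W$ and that $\partial\Omega\cap O$ is $C^1$, with unit normal $\nu$. Then $u/d^{2s}$ extends continuously to $\mathcal W$, and*
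$$\frac{u}{d^{2s}}\bigg|_\Sigma=\frac{f}{\Gamma(1+2s)\cos(\pi s)\,(A\nu\cdot\nu)^s}.$$

**Corollary 4.** *(a) If $A,\rho,f$ are $C^\infty$, then (1.2) holds with $U,V\in C^\infty(\mathcal W)$.*

*(b) All these results hold for $L^su=f$ on a bounded domain, where $L=-\operatorname{div}(A(x)\nabla)$ and $u$ has mean zero in the Neumann case.*

The main novelty is the exact decomposition (1.2)–(1.3), valid at every order under optimal assumptions on $A$. To my knowledge it is new even for the spectral fractional Laplacian on a general smooth domain. Already for $\beta<1$ it covers the ranges absent from the table. Theorem 1(a) gives a parabolic Hölder form of Grubb's criterion, with no loss and under limited smoothness.

Theorems 1 and 2, together with Remark 10, contain Theorems 1.1–1.6 of [BS]. Here we read those theorems locally in time, and with a $C^{1,\alpha}$ boundary in Theorem 1.6(ii). Our coefficients may be nonsymmetric and time-dependent, and in Theorem 2 discontinuous.

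**Method.** We do not use the extension problem. We write $u$ as a superposition of the $v_\varepsilon$ by Balakrishnan's formula, and expand $v_\varepsilon$ in boundary layers in the manner of Vishik and Lyusternik [VL]. The link between fractional powers and boundary layers is familiar in numerical analysis [BM]. To avoid losing derivatives, we smooth $A$ and $f$ at the scale $\varepsilon$ of the layer, as in symbol smoothing [T]. A summation by parts across scales then separates $U$ from $V$.

## 2. Tools

### 2.1 Reduction to a flat boundary

Apply the McIntosh approximation theorem [H, §5.2] to the function $z^s/(1+z)$. With $c_s=\frac2\pi\sin\pi s$, it gives
$$\|v_\varepsilon\|_2\le C\varepsilon^{-2s}\|u\|_2,\qquad \sup_{0<a<b}\Big\|\int_a^b\varepsilon^{2s-1}v_\varepsilon\,d\varepsilon\Big\|_2\le C\|u\|_2,\qquad u=c_s\int_0^\infty\varepsilon^{2s-1}v_\varepsilon\,d\varepsilon. \tag{2.1}$$
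The last integral is improper in $L^2$. From now on we use only (1.1) and the restriction of (2.1) to bounded sets.

By a partition of unity, all our assertions are local. Near a boundary point write $\Omega=\{x_n>\varphi(x')\}$ and replace $x_n$ by $x_n-\varphi(x')$. This map has Jacobian one. It therefore preserves the form of (1.1), and the new matrix lies in the same regularity class as $A$.

Let $D=\mathbb R\times\mathbb R^n_+$ at a boundary point and $D=\mathbb R^{1+n}$ at an interior point. Put $D_r(Z)=Q_r(Z)\cap D$ and $D_r=D_r(0)$. After a translation and a parabolic dilation, we may assume that the hypotheses hold near $\overline{D_6}$. It suffices to prove the conclusions near the origin. We normalize the norms of $u$ and $f$ to be at most one, and write
$$\mathcal I[g]=c_s\int_0^1\varepsilon^{2s-1}g_\varepsilon\,d\varepsilon.$$
All families $g_\varepsilon$ below are piecewise continuous in $\varepsilon$ with values in $L^2$.

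Every equation includes its boundary condition on $\{x_n=0\}$. For $cw+Hw=g+\operatorname{div}G$, this is $w=0$ or, weakly, $(A\nabla w+G)\cdot e_n=0$.

### 2.2 Classical estimates

Let $0\le c\le1$, $Z\in\overline D$, and let $w$ be a weak solution of $cw+Hw=g+\operatorname{div}G$ in $D_{2r}(Z)$. Then
$$\|w\|_{C^\mu(D_r(Z))}\le C_r\big(\|w\|_{L^2}+\|g\|_{Y_0}+\|G\|_{Y_1}\big), \tag{2.2}$$
with the norms on the right taken over $D_{2r}(Z)$, in each of the following cases. Whenever $L^p$ appears, $2\le p\le\infty$ and $\mu<2-(n+2)/p$.

- **(S1)** $\mu=\kappa+1$ with $\kappa>0$ non-integer, and $A\in Y_1=C^\kappa$. Here $Y_0=C^{\kappa-1}$ if $\kappa>1$, and $Y_0=L^p$ if $\kappa<1$. See [LSU, Ch. IV] and [L, Chs. IV, VI].
- **(S2)** $\mu=\kappa+1$ with $0<\kappa<1$, $A\in Y_1=L^\infty_tC_x^\kappa$, and $Y_0=L^p$, in the interior or with the Dirichlet condition. See [DZ1].
- **(S3)** $\mu<1$, $A\in\mathrm{VMO}_x$, $Y_1=L^\infty$, and $Y_0=L^p$. This follows from the Sobolev estimates of [DK, DZ2], which hold for every finite exponent greater than one, and the parabolic Morrey embedding.

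These are the usual local forms of the cited estimates. A term $g\in L^p$ is handled by subtracting a $W^{1,2}_p$ solution $\phi$ of $\partial_t\phi-\Delta\phi=g$, odd or even in $x_n$ according to the boundary condition. This replaces $(g,G)$ by $(-c\phi,\ G+(A-\mathrm{Id})\nabla\phi)$.

### 2.3 Three lemmas

For a function on a set $E$, define the scaled norm
$$\|g\|_{Y,\varepsilon;E}=\sup_{Z_0\in E}\big\|g(t_0+\varepsilon^2\,\cdot\,,\,x_0+\varepsilon\,\cdot\,)\big\|_Y,$$
where the $Y$-norm is taken over the part of $Q_1(0)$ mapped into $E$. For $Y=C^\mu$ we write $\|g\|_{\mu,\varepsilon;E}$.

**Lemma 5.** *Assume one of (S1)–(S3). Let $0<\varepsilon\le1$, $r<R$, and $w+\varepsilon^2Hw=g+\varepsilon\operatorname{div}G$ in $D_R$. Then*
$$\|w\|_{\mu,\varepsilon;D_r}\le C\big(\|g\|_{Y_0,\varepsilon;D_R}+\|G\|_{Y_1,\varepsilon;D_R}+e^{-c/\varepsilon}\|w\|_{L^2(D_R)}\big).$$
*The constants $C,c>0$ depend on $A$ and $\varepsilon$ only through $\lambda$ and a bound for $\|A\|_{Y_1,\varepsilon}$, or the $\mathrm{VMO}_x$ modulus in case (S3).*

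*Proof.* Fix $Z_0\in\overline{D_r}$ and a cutoff $\eta\in C_c^\infty(Q_R)$ equal to one on $Q_{(r+R)/2}$. Use the Agmon-type weight
$$\phi=\eta\exp\big(-\theta|x-x_0|/\varepsilon-\theta|t-t_0|/\varepsilon^2\big).$$
Testing with $w\phi^2$ gives
$$\int w^2\phi^2\le C\int(g^2+|G|^2)\phi^2+C\varepsilon^2\int w^2\big(|\nabla\phi|^2+|\phi\,\partial_t\phi|\big).$$
For small $\theta=\theta(\lambda)$, the terms in which a derivative hits the exponential are absorbed on the left. Those in which it hits $\eta$ are at most $Ce^{-c/\varepsilon}\|w\|_2^2$. Summing over cylinders of size $\varepsilon$ bounds the first integral on the right by $C\varepsilon^{n+2}(\|g\|_{Y_0,\varepsilon}+\|G\|_{Y_1,\varepsilon})^2$.

After decreasing $c$, the root mean square of $w$ on $D_{2r_0\varepsilon}(Z_0)$, with $r_0=\frac14\min(1,R-r)$, thus obeys the asserted bound. Rescale by $\varepsilon$, apply (2.2), and cover. ∎

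**Lemma 6.** *Let $\mu,\sigma\ge\gamma>0$, with $\mu$ non-integer, and suppose $\|g_\varepsilon\|_{\mu,\varepsilon;D_2}\le C\varepsilon^\sigma$. Then $\int_0^1g_\varepsilon\,d\varepsilon/\varepsilon$ lies in $\Lambda^\gamma(D_1)$ unless $\mu=\sigma=\gamma$, in which case it lies in $\Lambda^\gamma_{\log}(D_1)$. It also lies in $\Lambda^\gamma_{\log}(D_1)$ if $\mu>\gamma$ and the bound is $C\varepsilon^\gamma\log(2/\varepsilon)$. The same holds for sums over $\varepsilon=2^{-k}$.*

*Proof.* If $\mu>\gamma$, decrease it so that $\gamma<\mu<\lfloor\gamma\rfloor+1$. Let $P_\varepsilon$ be the Taylor polynomial of $g_\varepsilon$ at $Z$ of degree $\lfloor\gamma\rfloor$. On $D_r(Z)$ the integral differs from the polynomial $\int_r^1P_\varepsilon\,d\varepsilon/\varepsilon$ by at most
$$C\int_0^r\varepsilon^{\sigma-1}\,d\varepsilon+C\int_r^1(r/\varepsilon)^\mu\varepsilon^{\sigma-1}\,d\varepsilon.$$
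This gives the first two assertions. The logarithmic and discrete versions follow from the same computation. ∎

**Lemma 7.** *Assume one of (S1)–(S3), with $f\in Y_0$. Then $u-\mathcal I[v]\in C^\mu(D_1)$. In the Dirichlet case this function vanishes on $\{x_n=0\}$.*

*Proof.* For $\varepsilon\ge1$, apply (2.2) to $\varepsilon^{-2}v_\varepsilon+Hv_\varepsilon=\varepsilon^{-2}f$. Together with (2.1), this gives $\|v_\varepsilon\|_{C^\mu(D_2)}\le C$. The function $u_T=c_s\int_1^T\varepsilon^{2s-1}v_\varepsilon\,d\varepsilon$ solves
$$Hu_T=c_s\int_1^T\varepsilon^{2s-3}(f-v_\varepsilon)\,d\varepsilon.$$
Since $s<1$, the right side is bounded in $Y_0(D_2)$ uniformly in $T$. By (2.1) and (2.2), $u_T$ is bounded in $C^\mu(D_1)$. Let $T\to\infty$. ∎

## 3. Proof of Theorem 1

### 3.1 A calculus of smoothed functions

Put $\delta_k=2^{-k}$ for $k\ge0$. Let $\mathcal E^\sigma$ be the set of sequences $(g_k)$ of smooth functions on $\overline{D_5}$ such that
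$$|\partial^\alpha g_k|\le C_\alpha\delta_k^{\sigma-|\alpha|}$$
for every space-time derivative $\partial^\alpha$, where $|\alpha|$ is its parabolic order. Let $\mathcal S^\sigma$ be the set of sequences with $(g_k-g_{k-1})\in\mathcal E^\sigma$, where $g_{-1}=0$.

We also need functions $g_k(Z,\zeta)$ of an additional variable $\zeta\ge0$. Define $\mathcal E^\sigma_\flat$ by requiring
$$|\partial_Z^\alpha\partial_\zeta^ig_k|\le C_{\alpha,i,N}\,\delta_k^{\sigma-|\alpha|}(1+\zeta)^{-N}\quad\text{for all }\alpha,i,N,$$
and define $\mathcal S^\sigma_\flat$ by differences as before.

Let $\sigma$ be a non-integer. Properties (P1)–(P3) also hold when the classes of exponent $\sigma$ carry the subscript $\flat$.

**(P1)** We have $\mathcal E^\sigma\subset\mathcal S^\sigma\subset\mathcal E^{\min(\sigma,0)}$ and $\mathcal E^0\cdot\mathcal E^\sigma\subset\mathcal E^\sigma$. The derivative $\partial_Z^\alpha$ lowers the exponent by $|\alpha|$. These facts follow from geometric sums and Leibniz' rule.

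**(P2)** If $\kappa>0$ and $\sigma\le\kappa$, then $\mathcal S^\kappa\cdot\mathcal S^\sigma\subset\mathcal S^\sigma$. This follows from (P1) and the identity
$$g_kh_k-g_{k-1}h_{k-1}=(g_k-g_{k-1})h_k+g_{k-1}(h_k-h_{k-1}).$$

**(P3)** If $\sigma>0$, a sequence in $\mathcal S^\sigma$ converges uniformly with its derivatives of order less than $\sigma$. If the limit is zero, the sequence lies in $\mathcal E^\sigma$. To see this, sum the differences over $i>k$ when $|\alpha|<\sigma$, and over $i\le k$ when $|\alpha|>\sigma$.

**(P4)** Every $g\in C^\sigma(D_6)$ is the limit of a sequence in $\mathcal S^\sigma$ with $\|g-g_k\|_{\sigma,\delta_k}\le C\delta_k^\sigma$. Extend $g$ and mollify at parabolic scale $\delta_k$, with a kernel that reproduces polynomials of degree less than $\sigma$.

**(P5)** If $(g_k)\in\mathcal E^\sigma+\mathcal E^\sigma_\flat$ and $\delta_{k+1}<\varepsilon\le\delta_k$, then $\|g_k(Z,x_n/\varepsilon)\|_{\mu,\varepsilon}\le C_\mu\varepsilon^\sigma$ for every $\mu$. This is the chain rule, and it holds for all real $\sigma$.

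**Lemma 8.** *Let $(a_k)\in\mathcal S^\kappa$ with $\kappa>0$ and $a_k\ge c>0$. Let $\ell_k(Z,\cdot)$ be the rapidly decreasing solution of*
$$\ell_k-a_k\partial_\zeta^2\ell_k=h_k,\qquad\text{with }\ \ell_k(Z,0)=d_k\ \text{ or }\ a_k\partial_\zeta\ell_k(Z,0)=d_k.$$
*If $h\in\mathcal E^\sigma_\flat$ and $d\in\mathcal E^\sigma$, then $\ell\in\mathcal E^\sigma_\flat$. If $0<\sigma\le\kappa$, the same holds with $\mathcal S$ in place of $\mathcal E$.*

*Proof.* With $m=a_k^{-1/2}$, the solution is $\frac m2\int_0^\infty e^{-m|\zeta-\zeta'|}h_k\,d\zeta'$ plus a multiple of $e^{-m\zeta}$. Hence the solution operator is bounded on the Schwartz space of $[0,\infty)$, uniformly in $k$ and $Z$, and depends smoothly on $Z$. Differentiating the problem in $Z$, and using $a\in\mathcal E^0$, proves the first assertion by induction on the order of the derivative.

Under the hypotheses of the second assertion, the first gives $\ell\in\mathcal E^0_\flat$. The difference $\ell_k-\ell_{k-1}$ solves the problem with coefficient $a_k$ and right side
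$$h_k-h_{k-1}+(a_k-a_{k-1})\partial_\zeta^2\ell_{k-1}.$$
Its boundary datum is $d_k-d_{k-1}$, minus $(a_k-a_{k-1})\partial_\zeta\ell_{k-1}(Z,0)$ in the Neumann case. These data lie in $\mathcal E^\sigma_\flat$ and $\mathcal E^\sigma$, so the first assertion applies. ∎

Fix $\chi\in C_c^\infty([0,1))$ equal to one near zero.

**Lemma 9.** *For each integer $j\ge0$ there are a continuous linear functional $M_j$ and a continuous linear operator $N_j$ on the Schwartz space of $[0,\infty)$ such that*
$$c_s\int_0^1r^{2s+j-1}h(\zeta/r)\,dr=M_j(h)\,\chi(\zeta)\,\zeta^j\omega(\zeta)+N_jh(\zeta).$$
*For $m>0$,*
$$M_j(e^{-m\,\cdot})=\frac{(-1)^{j+1}m^{2s+j}}{\Gamma(1+2s+j)}.$$

*Proof.* Put $\sigma=2s+j$. The integral equals $\zeta^\sigma\int_\zeta^\infty y^{-\sigma-1}h(y)\,dy$. Away from $\zeta=0$ this is smooth and rapidly decreasing with all its derivatives.

For $\zeta\le1$, split the integral at $y=1$ and write $h(y)=\sum_{i<N}h_iy^i+y^N\tilde h(y)$ on $[0,1]$, with $N>\sigma$. The range $y>1$ contributes a multiple of $\zeta^\sigma$. The $i$-th monomial contributes $h_i(\zeta^\sigma-\zeta^i)/(i-\sigma)$, or $h_i\zeta^\sigma\log(1/\zeta)$ if $i=\sigma$. The remainder contributes a multiple of $\zeta^\sigma$ minus the smooth function $\zeta^N\int_0^1\theta^{N-\sigma-1}\tilde h(\theta\zeta)\,d\theta$. All these terms depend linearly and continuously on $h$, which proves the decomposition.

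Take $h(y)=e^{-my}$. If $s\ne\frac12$, the coefficient of $\zeta^\sigma$ is the analytic continuation in $\sigma$ of $\int_0^\infty y^{-\sigma-1}h\,dy$, namely $m^\sigma\Gamma(-\sigma)$. The reflection formula gives
$$c_s\Gamma(-\sigma)=\frac{(-1)^{j+1}}{\cos(\pi s)\,\Gamma(1+\sigma)}.$$
If $s=\frac12$, then $c_s=2/\pi$ and the coefficient of $\zeta^\sigma\log(1/\zeta)$ is $(-m)^\sigma/\sigma!$. ∎

### 3.2 Construction of the boundary layers

Put $J=\lfloor\beta\rfloor$. We prove (b) and the sufficiency in (a) together; the latter is the case $q=J+1$. At an interior point we take $q=J+1$ and set all the layers $\ell_j$ below equal to zero. Replacing $\kappa$ by $\min(\kappa,\beta+1)$, we have in every case
$$\max(\gamma-1,\ \beta-q)\le\kappa\le\beta+1.$$
Until §3.5 we take $\rho=x_n$.

Choose $(f_k)\in\mathcal S^\beta$ and $(A_k)\in\mathcal S^\kappa$ by (P4). After replacing finitely many $A_k$ by a later one, they are uniformly elliptic. Write
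$$H_k=\partial_t-\operatorname{div}(A_k\nabla),\qquad a_k=A_ke_n\cdot e_n,\qquad \Pi(t,x)=(t,x',0).$$
A superscript $n$ denotes the last component of a vector. On functions of $(Z,\zeta)$, the operators $\nabla$, $\operatorname{div}$ and $H_k$ act at fixed $\zeta$. The objects $p_j,\tau_j,\ell_j,b_j,F_j$ below are sequences in $k$. They are defined for $0\le j\le J$ and are zero for $j<0$.

Let $p_j=(-H_k)^{j/2}f_k$ for even $j$, and $p_j=0$ for odd $j$. Put
$$\tau_j=p_j\circ\Pi\quad\text{(Dirichlet)},\qquad \tau_j=(A_k\nabla p_{j-1})^n\circ\Pi\quad\text{(Neumann)}.$$
Here $A_k$ multiplies only sequences of exponent at most $\beta-1<\kappa$. Thus (P1) and (P2) give $p_j,\tau_j\in\mathcal S^{\beta-j}$. The limit of $\tau_j$ is $(T_jf)\circ\Pi$, so (P3) gives $\tau_j\in\mathcal E^{\beta-j}$ for $j<q$.

Define $\ell_j(Z,\zeta)$ recursively as the rapidly decreasing solution of
$$\ell_j-a_k\partial_\zeta^2\ell_j=\partial_\zeta(A_k\nabla\ell_{j-1})^n+\operatorname{div}(A_ke_n\,\partial_\zeta\ell_{j-1})-H_k\ell_{j-2}, \tag{3.1}$$
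with the following condition at $\zeta=0$:
$$\ell_j=-\tau_j\quad\text{(Dirichlet)},\qquad a_k\partial_\zeta\ell_j=-\tau_j-(A_k\nabla\ell_{j-1})^n\quad\text{(Neumann)}. \tag{3.2}$$
Multiplication by $(A_k)$ preserves every class $\mathcal E^\sigma_\flat$. It also preserves $\mathcal S^\sigma_\flat$ for non-integer $\sigma\le\beta-q$. Lemma 8 and induction on $j$ therefore give
$$\ell_j\in\mathcal E_\flat^{\beta-j}\quad(j<q),\qquad \ell_j\in\mathcal S_\flat^{\beta-j}\quad(q\le j\le J). \tag{3.3}$$

Suppose $q\le J$. For $j=q$, the terms of (3.1)–(3.2) that contain earlier layers are of class $\mathcal E$ with exponent $\beta-q>0$. They tend to zero as $k\to\infty$. Hence on $\{x_n=0\}$, with $m=(Ae_n\cdot e_n)^{-1/2}$,
$$\lim_{k\to\infty}\ell_q=\begin{cases}-(T_qf)\,e^{-m\zeta}&\text{(Dirichlet)},\\ m\,(T_qf)\,e^{-m\zeta}&\text{(Neumann)}.\end{cases} \tag{3.4}$$

Set $b_j=p_j+\ell_j$ and $F_j=A_k(e_n\partial_\zeta b_j+\nabla b_{j-1})$. By the same multiplication rules, both lie in $\mathcal S^{\beta-j}+\mathcal S_\flat^{\beta-j}$. The definition of $p_j$ and (3.1) say that
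$$b_j+\partial_tb_{j-2}-\partial_\zeta F_j^n-\operatorname{div}F_{j-1}=\begin{cases}f_k,&j=0,\\0,&1\le j\le J.\end{cases} \tag{3.5}$$
By (3.2), at $x_n=\zeta=0$ we have $b_j=0$ in the Dirichlet case and $F_j^n=0$ in the Neumann case.

### 3.3 The error

For $\delta_{k+1}<\varepsilon\le\delta_k$, take the $k$-th terms of these sequences, evaluate them at $\zeta=x_n/\varepsilon$, and define
$$B_\varepsilon=\sum_{j=0}^J\varepsilon^jb_j,\qquad G_\varepsilon=\varepsilon^{J+1}A_k\nabla b_J,$$
$$g_\varepsilon=f-f_k-\varepsilon^{J+1}(\partial_tb_{J-1}-\operatorname{div}F_J)-\varepsilon^{J+2}\partial_tb_J.$$
The chain rule gives $\varepsilon A_k\nabla B_\varepsilon-G_\varepsilon=\sum_{j\le J}\varepsilon^jF_j$. Multiplying (3.5) by $\varepsilon^j$ and summing, we obtain
$$B_\varepsilon+\varepsilon^2H_kB_\varepsilon=f-g_\varepsilon-\varepsilon\operatorname{div}G_\varepsilon\quad\text{in }D_5, \tag{3.6}$$
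and the boundary condition holds exactly.

Since $\beta-J-1<0$, properties (P1), (P4) and (P5) give, for every $\mu$,
$$\|g_\varepsilon\|_{\beta,\varepsilon}+\|G_\varepsilon\|_{\mu,\varepsilon}\le C_\mu\varepsilon^\beta,\qquad \|\varepsilon\nabla B_\varepsilon\|_{\mu,\varepsilon}\le C_\mu\varepsilon^\vartheta. \tag{3.7}$$
Here $\vartheta=0$ if $q=0$, and $\vartheta=\min(\beta,1)$ if $q\ge1$. The gain for $q\ge1$ holds because $\ell_0\in\mathcal E^\beta_\flat$, $\nabla p_0\in\mathcal E^{\min(\beta-1,0)}$, and the terms with $j\ge1$ carry a factor $\varepsilon$.

Outside $D_5$, extend $A_k$ by the identity and $g_\varepsilon,G_\varepsilon$ by zero. Let $w_\varepsilon$ be the energy solution in $D$ of
$$w_\varepsilon+\varepsilon^2H_kw_\varepsilon=g_\varepsilon+\varepsilon\operatorname{div}G_\varepsilon. \tag{3.8}$$
Then $\|w_\varepsilon\|_2\le C(\|g_\varepsilon\|_2+\|G_\varepsilon\|_2)$. Since $(A_k)\in\mathcal E^0$, we may use Lemma 5 in case (S1), with $\beta+1$ in place of $\kappa$. It gives
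$$\|w_\varepsilon\|_{\beta+2,\varepsilon;D_4}\le C\varepsilon^\beta.$$
As $\beta+2>\gamma$, Lemma 6 yields $\mathcal I[w]\in\Lambda^\gamma$.

By (1.1), (3.6) and (3.8), the remainder $y_\varepsilon=v_\varepsilon-B_\varepsilon-w_\varepsilon$ solves
$$y_\varepsilon+\varepsilon^2Hy_\varepsilon=\varepsilon\operatorname{div}\big((A-A_k)\,\varepsilon\nabla(B_\varepsilon+w_\varepsilon)\big). \tag{3.9}$$
Its $L^2(D_4)$ norm is $O(\varepsilon^{-2s})$. We have $\|A-A_k\|_{\kappa,\varepsilon}\le C\varepsilon^\kappa$, $\kappa\le\beta+1$ and $\vartheta\le\beta$. Lemma 5 therefore gives
$$\|y_\varepsilon\|_{\kappa+1,\varepsilon;D_3}\le C\varepsilon^{\kappa+\vartheta}.$$
Apply Lemma 6 to $\varepsilon^{2s}y_\varepsilon$, with $\mu=\kappa+1\ge\gamma$ and $\sigma=\kappa+\vartheta+2s$.

- If $q\ge1$, then $\sigma>\gamma$, because $\kappa>\max(0,\beta-1)$.
- If $q=0$, then $\sigma\ge\gamma$, because $\kappa\ge\beta$. The equality $\mu=\sigma=\gamma$ occurs only when $s=\frac12$ and $\kappa=\beta$.

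Finally, Lemma 7 gives $u-\mathcal I[v]\in C^{\kappa+1}\subset\Lambda^\gamma$. We conclude that
$$u-\mathcal I[B]\in\Lambda^\gamma, \tag{3.10}$$
except that the class is $\Lambda^\gamma_{\log}$ when $q=0$, $s=\frac12$ and $\kappa=\beta$.

### 3.4 Summation across scales

The contribution of $p_j=(p_{j,k})$ to $\mathcal I[B]$ is
$$c_s\sum_kp_{j,k}\int_{\delta_{k+1}}^{\delta_k}\varepsilon^{2s+j-1}\,d\varepsilon=\frac{c_s}{2s+j}\sum_i\delta_i^{2s+j}(p_{j,i}-p_{j,i-1}). \tag{3.11}$$
The terms on the right form a sequence in $\mathcal E^\gamma$, so the sum lies in $\Lambda^\gamma$ by Lemma 6. The contribution of $\ell_j$ with $j<q$ lies in $\Lambda^\gamma$ by (3.3), (P5) and Lemma 6. When $q=J+1$ there are no other terms. This proves the sufficiency in (a).

For $q\le j\le J$ put $h_{j,i}=\ell_{j,i}-\ell_{j,i-1}$. This is a sequence in $\mathcal E_\flat^{\beta-j}$. Since $\sum_i\|h_{j,i}\|_\infty<\infty$, we may exchange sums and write the contribution of $\ell_j$ as
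$$\sum_ic_s\int_0^{\delta_i}\varepsilon^{2s+j-1}h_{j,i}(Z,x_n/\varepsilon)\,d\varepsilon.$$
By Lemma 9, its $i$-th term equals
$$M_j(h_{j,i})\,\chi(x_n/\delta_i)\,x_n^j\,\delta_i^{2s}\omega(x_n/\delta_i)+\delta_i^{2s+j}(N_jh_{j,i})(Z,x_n/\delta_i).$$
The maps $M_j$ and $N_j$ act in $\zeta$ and commute with $Z$-derivatives. So the second summands form a sequence in $\mathcal E^\gamma$, and their sum lies in $\Lambda^\gamma$. Define
$$U_i=\chi(x_n/\delta_i)\sum_{j=q}^Jx_n^{j-q}M_j(h_{j,i}),\qquad U=\sum_iU_i.$$
We have proved that
$$u=x_n^q\sum_iU_i\,\delta_i^{2s}\omega(x_n/\delta_i)+V', \tag{3.12}$$
with $V'$ in the class given by (3.10).

Each $U_i$ is supported in $\{x_n\le\delta_i\}$. Hence $(x_n^lU_i)\in\mathcal E^{\beta-q+l}$ for every integer $l\ge0$, and Lemma 6 gives
$$x_n^lU\in C^{\beta-q+l}. \tag{3.13}$$

If $s\ne\frac12$, then $\delta_i^{2s}\omega(x_n/\delta_i)=\omega(x_n)$, and (3.12) is (1.2) with $V=V'$. If $s=\frac12$, then (1.2) holds with
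$$V=V'+\frac2\pi\sum_ix_n^{q+1}U_i\log\delta_i,$$
which lies in $\Lambda^{\beta+1}_{\log}$ by Lemma 6.

On $\{x_n=0\}$ only the term $j=q$ survives in $U_i$, and the sum over $i$ telescopes to $U=M_q(\lim_k\ell_q)$. Now (3.4) and Lemma 9 give (1.3). For the sign, recall that $T_qf$ can be nonzero only for even $q$ in the Dirichlet case and for odd $q$ in the Neumann case.

### 3.5 General defining functions

In the flat coordinates a general defining function has the form $\rho=x_n\psi$, where
$$\psi(x)=\int_0^1\partial_n\rho(x',\theta x_n)\,d\theta\in C^\kappa,\qquad\psi>0.$$
Replace $U$ by $\psi^{-q-2s}U$. This function lies in $C^{\beta-q}$. It satisfies (1.3) for $\rho$, since $\nabla\rho=\psi e_n$ on the boundary. For $s\ne\frac12$, $V$ is unchanged.

For $s=\frac12$, $V$ changes by a multiple of $x_n^{q+1}U\log\psi$, and we claim that this lies in $C^{\beta+1}$. In this case $\kappa\ge\beta$, and $x_n\nabla\psi=\nabla\rho-\psi e_n\in C^\kappa$. By (3.13),
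$$\nabla(x_n^{q+1}U\log\psi)=\nabla(x_n^{q+1}U)\log\psi+x_n^qU\,\frac{x_n\nabla\psi}{\psi}\in C^\beta.$$
Derivatives and differences in time fall only on $x_n^{q+1}U\in C^{\beta+1}$. This proves the claim and completes the proof of (b).

### 3.6 Necessity in (a)

Suppose $u\in\Lambda^\gamma$, and let $q<\beta$ be the first index with $T_qf\not\equiv0$. Apply (b), replacing $\beta$ by $\min(\beta,\kappa)$ if $q=0$. Then $\rho^q\omega(\rho)U=u-V$ lies in $C^\mu$ for some $\mu>q+2s$.

Take $Z_0\in\Sigma$ with $T_qf(Z_0)\ne0$, and move a distance $r$ along the inner normal. By Taylor's theorem, $u-V$ is a polynomial in $r$ plus $O(r^\mu)$. By (1.3), it is asymptotic to a nonzero multiple of $r^q\omega(r)$. These two statements are incompatible. Theorem 1 is proved. ∎

**Remark 10.** Consider the Dirichlet problem with $s=\frac12$, $q=0$, $\beta<1$, and the stronger assumption $\kappa>\beta$ of [BS]. Then $V'\in C^{1+\beta}$ in (3.12). For a boundary point $Z_0$ and $Z\in D_r(Z_0)$,
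$$x_n\sum_i|U_i(Z)-U_i(Z_0)|\,\Big|\log\frac{\delta_i}{x_n}\Big|\le Cx_n\sum_i\delta_i^\beta\min\Big(1,\frac r{\delta_i}\Big)\Big|\log\frac{\delta_i}{x_n}\Big|\le Cr^{1+\beta}.$$
Hence $u-U(Z_0)\omega(x_n)$ is within $Cr^{1+\beta}$ of an affine function of $x$. This is the pointwise statement [BS, Theorem 7.1(2)].

## 4. Proofs of the remaining results

### Proof of Theorem 2

Put $\beta=\gamma-2s$, and let $\delta_{k+1}<\varepsilon\le\delta_k$.

In case (D1), take $p=\infty$. Reflect $f$ oddly (Dirichlet) or evenly (Neumann), and let $B_\varepsilon$ be its mollification at scale $\delta_k$ by a kernel even in $x_n$. In the Dirichlet case $B_\varepsilon$ vanishes on the boundary. The mollifications form a sequence in $\mathcal S^\beta$, so $\mathcal I[B]\in\Lambda^\gamma$ as in (3.11). In case (D2), put $B_\varepsilon=0$.

In both cases, with $g_\varepsilon=f-B_\varepsilon-\varepsilon^2\partial_tB_\varepsilon$, we have
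$$\|g_\varepsilon\|_{L^p,\varepsilon}+\|\varepsilon\nabla B_\varepsilon\|_{\mu,\varepsilon}\le C_\mu\varepsilon^\beta\quad\text{for every }\mu.$$

*Case (i).* Choose $\mu$ with $\gamma<\mu<\min(1,\,2-(n+2)/p)$. We have
$$(1+\varepsilon^2H)(v_\varepsilon-B_\varepsilon)=g_\varepsilon+\varepsilon\operatorname{div}(A\,\varepsilon\nabla B_\varepsilon).$$
Lemma 5 with (S3) gives $\|v_\varepsilon-B_\varepsilon\|_{\mu,\varepsilon}\le C\varepsilon^\beta$. Lemmas 6 and 7 now give $u\in\Lambda^\gamma$.

*Case (ii).* Decreasing $\kappa$ if necessary, choose $\mu$ with $\gamma\le\kappa+1<\mu<2-(n+2)/p$. At a Neumann boundary use (S1), and let $A_k$ be a mollification of $A$ in $(t,x)$ at scale $\delta_k$. Otherwise use (S2), and mollify in $x$ only. With a nonnegative kernel, the $A_k$ are uniformly elliptic. Their scaled norms in $C^{\mu-1}$, respectively $L^\infty_tC_x^{\mu-1}$, are bounded. The scaled norm of $A-A_k$ in $C^\kappa$, respectively $L^\infty_tC^\kappa_x$, is $O(\varepsilon^\kappa)$.

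Equation (3.6) holds with $G_\varepsilon=A_k\,\varepsilon\nabla B_\varepsilon$. Define $w_\varepsilon$ by (3.8), so that $y_\varepsilon=v_\varepsilon-B_\varepsilon-w_\varepsilon$ solves (3.9). Two applications of Lemma 5 give
$$\|w_\varepsilon\|_{\mu,\varepsilon}\le C\varepsilon^\beta,\qquad\|y_\varepsilon\|_{\kappa+1,\varepsilon}\le C\varepsilon^{\beta+\kappa}.$$
By Lemma 6, $\mathcal I[w]$ and $\mathcal I[y]$ lie in $\Lambda^\gamma$. Lemma 7 completes the proof. ∎

### Proof of Theorem 3

By Theorem 2, $u$ is continuous. It remains to compute the limit of $u/d^{2s}$ at a point of $\Sigma$, which we take to be the origin. Choose the graph function with $\nabla\varphi(0)=0$. After flattening, $A$ is continuous, $A(0)$ is unchanged, and $x_n/d\to1$ as $x\to0$.

Fix $\mu\in(2s,1)$. Lemmas 5 and 7, with (S3), give
$$|v_\varepsilon|\le C\min\big(1,(x_n/\varepsilon)^\mu\big),\qquad |u-\mathcal I[v]|\le Cx_n^\mu. \tag{4.1}$$
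Let $m=(A(0)e_n\cdot e_n)^{-1/2}$ and $B_\varepsilon=f(0)(1-e^{-mx_n/\varepsilon})$. Then
$$(1+\varepsilon^2H)(v_\varepsilon-B_\varepsilon)=f-f(0)+\varepsilon\operatorname{div}\big((A-A(0))\,\varepsilon\nabla B_\varepsilon\big).$$
For $r\le1$, dilate $D_{2r}$ to $D_2$ and apply Lemma 5 with parameter $\varepsilon/r$. The dilation does not worsen the modulus of continuity of $A$. Hence, with $C$ independent of $r$,
$$\limsup_{\varepsilon\to0}\ \sup_{D_r}|v_\varepsilon-B_\varepsilon|\le C\sup_{D_{2r}}\big(|f-f(0)|+|A-A(0)|\big).$$
Thus $v_{\theta x_n}(Z)\to f(0)(1-e^{-m/\theta})$ as $Z\to0$, for each fixed $\theta>0$. By (4.1) and dominated convergence,
$$\frac{u(Z)}{x_n^{2s}}=c_s\int_0^{1/x_n}\theta^{2s-1}v_{\theta x_n}(Z)\,d\theta+o(1)\longrightarrow-c_s\Gamma(-2s)\,m^{2s}f(0).$$
By the reflection formula, this is the asserted value. ∎

### Proof of Corollary 4

(a) Work in smooth coordinates in which $\rho=x_n$. For each $N$, Theorem 1 gives a decomposition (1.2) in which $U_N$ and $V_N$ have $N$ continuous derivatives in the ordinary sense.

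Coefficients in an asymptotic expansion in the functions $x_n^i$ and $x_n^i\omega(x_n)$ are unique. So the Taylor coefficients of $U_N$ in $x_n$ at $\Sigma$, of order less than $N-q-2$, do not depend on $N$. They are therefore smooth. By Borel's lemma there is a smooth $U$ with these coefficients. Then
$$u-x_n^q\omega(x_n)U=V_N+x_n^q\omega(x_n)(U_N-U)$$
has $N-q-2$ continuous derivatives, for every large $N$.

(b) Regard $v_\varepsilon=L^s(1+\varepsilon^2L)^{-1}u$ as a function of $(t,x)$ that is independent of $t$. It satisfies (1.1), and (2.1) holds on bounded time intervals. The proofs used nothing else. Restrict the conclusions to a fixed time. ∎

## 5. Sharpness

In the following examples $n=1$, the condition is Dirichlet, and $\rho=x$ near the boundary point $x=0$.

**The condition $\kappa\ge\gamma-1$ cannot be lowered.** Let $0<\kappa<\gamma-1$. By increasing $\kappa$, we may assume that $\kappa>\beta-1$ and that neither $\kappa$ nor $\kappa-2s$ is an integer. On $\Omega=(0,1)$ take $A=1+x^\kappa$, with first eigenpair $(\lambda_1,\phi)$. Then $\phi\in C^{\kappa+1}$, $\phi'(0)\ne0$, and $A\phi'=\phi'(0)-\lambda_1\int_0^x\phi\in C^{\kappa+2}$. Dividing by $A$ and integrating gives
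$$\phi(x)=P(x)-\frac{\phi'(0)}{\kappa+1}x^{\kappa+1}+o(x^{\kappa+1})$$
for a polynomial $P$.

Let $u=\eta(t)\phi(x)$ with $0\ne\eta\in C_c^\infty(I)$. Then $f=\phi\,(\partial_t+\lambda_1)^s\eta\in C^\beta$, and all the $T_jf$ vanish. Either conclusion of Theorem 1 would give $\phi=P_1+P_2\,\omega+o(x^{\kappa+1})$ with polynomials $P_1,P_2$. This contradicts the expansion above.

**The condition $\kappa\ge\beta$ for $q=0$ cannot be lowered.** This is an additional condition only when $s<\frac12$. Let $0<\kappa<\beta$ be a non-integer, $\Omega=(0,1)$, and $A=1+\min(|t|,1)^{\kappa/2}$. By Poincaré's inequality $H$ is invertible. Let $u=H^{-s}f$, where $f$ is smooth, has bounded support, and equals one near the origin.

In any decomposition (1.2), $V$ vanishes at $x=0$, so $V=o(x^{2s})$. Theorem 3 then forces $U(t,0)=A(t)^{-s}/\Gamma(1+2s)$ near $t=0$. This function is not in $C^\beta$.

**The logarithmic loss at $s=\frac12$ occurs.** Let $\Omega=(0,\infty)$, $A=1$ and $f=\eta\, t_+^{\beta/2}\in C^\beta$, where $\eta\in C_c^\infty(\mathbb R^2)$ equals one near the origin. Let $u$ be the convolution of the odd extension of $f$ with
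$$K(t,x)=(2\pi t)^{-1}e^{-x^2/4t}\,\mathbf 1_{t>0},$$
the kernel of $(\partial_t-\partial_x^2)^{-1/2}$. Since $|i\tau+\xi^2|^{-1}$ is locally integrable, $u\in L^2$ and $H^{1/2}u=f$.

The kernel $K$ is smooth away from the origin. So near the origin $u$ differs by a smooth function, odd in $x$, from $u_0=K*(t_+^{\beta/2}\operatorname{sgn}x)$. By scaling, $u_0=t^{(\beta+1)/2}\Phi(x/\sqrt t)$ for $t>0$. Theorem 1, at one small positive time, gives $\Phi(y)=\omega(y)+by+o(y)$ for a constant $b$. Therefore
$$u_0=t^{\beta/2}\omega(x)+t^{\beta/2}\Big(\frac1\pi\log t+b\Big)x+o(x)\qquad(x\to0).$$
In every decomposition (1.2), it follows that $\partial_xV(t,0)$ equals $t^{\beta/2}(\pi^{-1}\log t+b)$ plus a smooth function, for small $t>0$. This is not in $C_t^{\beta/2}$ up to $t=0$. Hence $V\notin C^{\beta+1}$.
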